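\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\STC}{\operatorname{STC}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\CP}{\mathcal P}

\title{A Short Proof of the $\Ot(n^{2/3})$-Approximation\\
for Spanning Tree Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the spanning tree congestion problem, the edges of a connected graph are
routed along a spanning tree, which is to be chosen so that its busiest edge
carries as few routes as possible. Atalig, Chrobak, Kolman and Tiwary gave a
randomized $O(n^{2/3}\log^{5/3}n)$-approximation for this problem.

We obtain the same ratio with a deterministic algorithm and a much shorter
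proof. Its core is one recursion, with no separate phase for vertices of high
degree. Apart from maximum flows, it uses two published tools: an
approximation of minimum bisection, and the rounding of flows to confluent
flows.
\end{abstract}

\section{Introduction}

Let $T$ be a spanning tree of a connected graph $G$. The \emph{route} of an
edge of $G$ is the path in $T$ between its endpoints. The \emph{congestion}
$c(G,T)$ is the largest number of routes that share an edge of $T$; it is zero
if $T$ has no edges. The smallest congestion of a spanning tree of $G$ is
denoted $\STC(G)$.

For a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$,
Chandran, Cheung and Issac~\cite{CCI} showed how to find a tree of congestion
$O(\sqrt{mn}\log n)$, and Kolman~\cite{Kolman} gave an
$O(\Delta\log^{3/2}n)$-approximation. Sublinear ratios for all graphs are very
recent. Atalig, Chrobak, Kolman and Tiwary~\cite{ACKT} gave a randomized
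algorithm with ratio $\Ot(n^{2/3})$, more precisely $O(n^{2/3}\log^{5/3}n)$.
Independently, Hershkowitz and Huang~\cite{HH} obtained the ratio
$\Ot(n^{6/7})$, and remarked that their analysis can be improved to
$\Ot(n^{3/4})$.

The proof in~\cite{ACKT} has several layers. It separates the vertices of high
degree by a laminar family of isolating cuts. It then builds trees in the
resulting quotient graphs, using a local search, confluent flows and Kolman's
algorithm. For graphs with large optimum it relies on~\cite{CCI}, sharpened by
the polynomial-time Gy\H{o}ri--Lov\'asz theorem of~\cite{HJKM}.

\paragraph{Our results.}
We give a short proof of the main theorem of~\cite{ACKT}, with the same
logarithmic factor and without randomization.

\begin{theorem}\label{thm:main}
Spanning tree congestion can be approximated within a factor of
$O(n^{2/3}\log^{5/3}n)$ in deterministic polynomial time.
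\end{theorem}

The algorithm returns the better of two trees. The first, built in
Section~\ref{sec:dense}, has congestion $O(\sqrt{mn\log n})$. The second,
built in Section~\ref{sec:main}, has congestion $O(k^2\log^4n)$, where
$k=\STC(G)$; the corresponding bound in~\cite{ACKT} is $O(k^2\log^5n)$. We
need no isolating cuts, hereditary bisection or Gy\H{o}ri--Lov\'asz
partitions, and we assume no result from~\cite{ACKT,CCI,HH,Kolman}.

\paragraph{Sketch of the algorithms.}
For the first tree, we pick a root, use a minimum cut to split off a set of
vertices that can all send their degrees to the root with small load, and
repeat on the rest of the graph.

For the second tree, we partition the current vertex set into connected parts
of at most half its size, each a single vertex or a set with boundary
$\Ot(k)$, and recurse on the parts. A local search ensures that every cut with
at most $k$ edges has a side containing only $\Ot(k)$ endpoints of edges
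between parts. Now send all these endpoints along an optimum tree to their
centroid. Each edge is used $\Ot(k)$ times, so each part is visited $\Ot(k^2)$
times, unless it consists of the centroid alone. Rounding such a flow tells us
how to join the parts. Vertices of high degree take care of themselves: all
but at most one of them end up inside larger parts and are passed down the
recursion.

Several ingredients are borrowed. The trade-off between the two trees, the
local search with its potential and its use of bisection, and the routing
along an optimum tree through a quotient graph come from~\cite{ACKT}.
Confluent flows were first applied to this problem in~\cite{CCI}. Flows that
send degrees to a root, and minimum cuts that remove the vertices unable to do
so, are used in~\cite{HH}. Adding up congestion over a balanced recursion
follows~\cite{Kolman}. Making the smaller side of a sparse cut into a new part
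is known from hierarchical decompositions for oblivious routing~\cite{BKR},
and our uncrossing step is that of Svitkina and Tardos~\cite{ST}. The new
point is that one partition lemma (Lemma~\ref{lem:partition}) can replace the
laminar decomposition, the connected partitioning and the hereditary bisection
in~\cite{ACKT}.

\paragraph{Preliminaries.}
As in~\cite{ACKT}, the input $G=(V,E)$ is connected, simple and unweighted. It
has $n\ge2$ vertices and $m$ edges, and $L=\log_2n$. We fix a spanning tree
$T^*$ of congestion $k=\STC(G)$, which is used only in the analysis. Each of
the $m$ routes in $T^*$ contains one of its $n-1$ edges, so
\begin{equation}\label{eq:density}
  m\le kn .
\end{equation}

In a multigraph $F$, let $d_F(v)$ be the degree of $v$, let $\delta_F(A)$ be
the set of edges with exactly one endpoint in $A$, and call
$b_F(A)=|\delta_F(A)|$ the \emph{boundary} of $A$. Comparing the contributions
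of each edge gives the standard inequality
\begin{equation}\label{eq:posimodular}
  b_F(A\setminus Z)+b_F(Z\setminus A)\le b_F(A)+b_F(Z).
\end{equation}

A nonempty set $S\subseteq V$ is \emph{connected} if $F=G[S]$ is connected.
Let $\CP$ be a partition of such a set into connected parts. An edge of $F$ is
\emph{crossing} if its endpoints lie in different parts. The \emph{quotient}
$F/\CP$ is the multigraph whose vertices are the parts and whose edges are the
crossing edges. Any spanning tree of $F/\CP$, together with spanning trees
$T_A$ of the graphs $G[A]$, $A\in\CP$, forms a spanning tree $T$ of $F$. An
edge inside a part $A$ is routed within $T_A$. Hence, if every edge of $T$
lies on the routes of at most $\lambda$ crossing edges, then
\begin{equation}\label{eq:join}
  c(F,T)\le\max_{A\in\CP}c(G[A],T_A)+\lambda .
\end{equation}

\paragraph{Bisection.}
A \emph{bisection} of a graph of even order is a cut with two sides of equal
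size. Our first tool is due to R\"acke~\cite{Racke}; see
also~\cite[Sections~15.2--15.3]{WS}.

\begin{theorem}[\cite{Racke}]\label{thm:bisection}
In a graph of even order $N$ with nonnegative edge weights, a bisection of
weight $O(\log N)$ times the minimum can be found in deterministic polynomial
time.
\end{theorem}

For vertex weights $\nu$ on $S$, write $\nu(Z)=\sum_{v\in Z}\nu(v)$. Call
$Z\subseteq S$ \emph{$\ell$-balanced} if $\nu(Z)\ge\ell$ and
$\nu(S\setminus Z)\ge\ell$. A routine padding argument, given in
Appendix~\ref{app:proofs}, puts Theorem~\ref{thm:bisection} in the following
form.

\begin{lemma}\label{lem:balanced}
For some integer $\alpha=O(L)$, the following can be done in polynomial time.
Given $F=G[S]$, weights $\nu:S\to\{0,\dots,n\}$ and an integer $\ell\ge1$,
find an $\ell$-balanced set whose boundary in $F$ is at most $\alpha$ times
the smallest possible, or report that no $\ell$-balanced set exists.
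\end{lemma}

\paragraph{Flows to a root.}
Our second tool is the confluent flow theorem of Chen et al., which we state
in terms of the trees that carry the confluent flow.

\begin{theorem}[{\cite[Theorem~20]{Chen}}]\label{thm:confluent}
Consider a graph with $t\ge1$ sinks and nonnegative supplies at its vertices.
Suppose we are given a flow that takes all supplies to the sinks, and in which
at most $C$ units visit any vertex, counting the units that start or end
there. Then one can find, in deterministic polynomial time, $t$
vertex-disjoint trees that contain one sink each, cover all vertices of
positive supply, and have total supply at most $(1+\ln t)C$ each.
\end{theorem}

Let $Q$ be a multigraph, $r$ a vertex of $Q$, and $C$ a positive integer. A
\emph{$C$-flow to $r$} is a multiset of paths from other vertices to $r$, such
that each $v\ne r$ is the start of at most $d_Q(v)$ paths and lies on at most
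$C$ paths. Its \emph{deficit} is $\sum_{v\ne r}d_Q(v)$ minus the number of
paths.

A $C$-flow of minimum deficit is obtained by decomposing an integral maximum
flow in the following network. There is a source $s$ and a sink $r^-$. Each
$v\ne r$ has two nodes $v^-$ and $v^+$, and arcs
\begin{equation}\label{eq:network}
  s\to v^-\text{ of capacity }d_Q(v),\qquad
  v^-\to v^+\text{ of capacity }C,\qquad
  v^+\to w^-\text{ of capacity }\infty,
\end{equation}
the last one for every neighbor $w$ of $v$. The case of zero deficit in the
next lemma is implicit in~\cite{CCI} and explicit in~\cite{HH}.

\begin{lemma}[Rounding]\label{lem:round}
Let $Q$ be a connected multigraph with at most $n$ vertices. Given a $C$-flow
to $r$ with deficit at most $R$, one can find in polynomial time a spanning
tree $\tau$ of $Q$ such that every component $K$ of $\tau-r$ satisfies
\[
  \sum_{v\in K}d_Q(v)\le(1+\ln n)C+R .
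\]
The same bound holds for $c(Q,\tau)$.
\end{lemma}

\begin{proof}
We may assume that $Q$ has at least two vertices. Let the supply of $v$ be the
number of paths starting at $v$, and stop every path at its first neighbor of
$r$. Apply Theorem~\ref{thm:confluent} in $Q-r$, with the neighbors of $r$ as
sinks. Join each sink to $r$, and grow the resulting tree arbitrarily into a
spanning tree $\tau$. The added vertices have no supply, so each component of
$\tau-r$ has supply at most $(1+\ln n)C$. Its degree sum exceeds its supply by
at most $R$. Finally, for each edge $e$ of $\tau$, one side of $\tau-e$ lies
within a component of $\tau-r$, which bounds $c(Q,\tau)$.
\end{proof}

\section{A simple tree of congestion $O(\sqrt{mn\log n})$}\label{sec:dense}

This section supplies the tree that is used when $k$ is large. A reader who
does not care about logarithmic factors may use the tree of~\cite{CCI}
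instead. Put $C=\lceil\sqrt{mn/L}\,\rceil$.

\begin{lemma}\label{lem:peel}
Let $S\subseteq V$ be connected and $F=G[S]$. In polynomial time one can find
a connected set $X\subseteq S$ with $b_F(X)\le 2m|X|/C$, and a spanning tree
of $G[X]$ of congestion at most $(1+\ln n)C$.
\end{lemma}

\begin{proof}
Pick any $r\in S$. Compute an integral maximum flow and a minimum cut in the
network~\eqref{eq:network} for $Q=F$. The cut has capacity at most $2m$. Let
$X$ consist of all $v\in S$ such that $v^-$ is on the sink side. In
particular, $r\in X$.

If $u\in S\setminus X$ has a neighbor in $X$, then $u^+$ is on the sink side,
since no infinite arc is cut. So the arc $u^-\to u^+$ is cut, and there are at
most $2m/C$ such vertices $u$. As $G$ is simple, $b_F(X)\le2m|X|/C$.

If $v\in X\setminus\{r\}$, then the arc $s\to v^-$ is cut, and hence
saturated. Thus $d_F(v)\ge1$ flow paths start at $v$. They stay within $X$,
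because a maximum flow never returns across a minimum cut. Therefore $G[X]$ is
connected and, after discarding surplus paths, has a $C$-flow to $r$ with
deficit zero. Apply Lemma~\ref{lem:round}.
\end{proof}

\begin{theorem}\label{thm:dense}
A spanning tree of $G$ with congestion $O(\sqrt{mnL})$ can be found in
polynomial time.
\end{theorem}

\begin{proof}
While vertices remain, apply Lemma~\ref{lem:peel} to a component of the
remaining graph and remove the set $X$. The removed sets partition $V$ into
connected parts. A crossing edge is counted in $b_F(X)$ when the first of its
endpoints is removed, so there are at most $2mn/C$ crossing edges. Join the
trees of the parts by any spanning tree of the quotient. By~\eqref{eq:join},
the congestion is at most $(1+\ln n)C+2mn/C=O(\sqrt{mnL})$.
\end{proof}

\section{An $\Ot(n^{2/3})$ Approximation Via Recursive Partitioning}
\label{sec:main}

The construction depends on a positive integer $D$. It runs in polynomial time
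for every $D$, and its congestion bound holds when $D\ge\alpha k$, where
$\alpha$ is the factor from Lemma~\ref{lem:balanced}. Throughout,
$S\subseteq V$ is a connected set and $F=G[S]$.

\subsection{Construction of the Partition}

For a partition $\CP$ of $S$, let $\nu(v)$ be the number of crossing edges at
the vertex $v$. Then $\nu(A)=b_F(A)$ for each part $A$, and
$\nu(S)=\sum_{A\in\CP}b_F(A)\le2m$.

\begin{lemma}[Partition]\label{lem:partition}
If $|S|\ge2$, one can find in polynomial time a partition $\CP$ of $S$ with
the following properties.
\begin{enumerate}
\item Each part $A$ is connected and has $|A|\le|S|/2$. If $|A|\ge2$, then
  $b_F(A)\le D$.
\item Each $B\subseteq S$ with $b_F(B)\le D/\alpha$ has
  $\min\{\nu(B),\nu(S\setminus B)\}\le2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the partition into singletons, which has Property~1. Apply
Lemma~\ref{lem:balanced} with $\ell=2D+1$. If it does not return a set of
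boundary at most $D$, then Property~2 holds and we stop. Otherwise, taking
the returned set or its complement, we have a set $Z$ with
\[
  |Z|\le|S|/2,\qquad b_F(Z)\le D,\qquad \nu(Z)>2D .
\]
The following three steps decrease the sum of the boundaries of the parts and
preserve Property~1. We then recompute $\nu$ and repeat, so we stop after at
most $2m$ rounds.

\emph{Insert $Z$.} Replace each part $A$ by $A\setminus Z$, and add $Z$ as a
new part. An edge leaving $A\setminus Z$ either leaves $A$ or enters $Z$.
Hence, with $\CP$ and $\nu$ referring to the old partition, the new sum of
boundaries is
\[
  b_F(Z)+\sum_{A\in\CP}b_F(A\setminus Z)
  \le 2b_F(Z)+\nu(S\setminus Z)<\nu(S).
\]

\emph{Uncross.} Go once through the old parts $A$. If
$b_F(A\setminus Z)>b_F(A)$, restore the part $A$ and replace $Z$ by
$Z\setminus A$. By~\eqref{eq:posimodular}, this lowers the boundaries of both
parts involved, and no other part changes. At the end, $Z$ still has boundary
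at most $D$, and what remains of each old part $A$ has boundary at most
$b_F(A)$.

\emph{Split.} Discard empty parts, and replace the others by their connected
components. The boundary of a set is the sum of the boundaries of its
components. So the sum of boundaries is unchanged, and Property~1 holds again.
\end{proof}

\subsection{Construction of the Spanning Tree}

Algorithm~\ref{alg:tree} returns a spanning tree of $G[S]$. The test in
line~\ref{line:test} takes one maximum flow computation for each one-vertex
part.

\begin{algorithm}[H]
\caption{\textsc{SpanTree}$(S,D)$}\label{alg:tree}
\begin{algorithmic}[1]
\If{$|S|=1$}
  \State \Return the tree with no edges
\EndIf
\State $\CP\gets$ the partition of $S$ from Lemma~\ref{lem:partition}
\State $Q\gets G[S]/\CP$, \quad $R\gets2D\,(2D+b_G(S))$
\If{$Q$ has a $4D^2$-flow with deficit at most $R$ to some one-vertex part}
  \label{line:test}
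  \State $\tau\gets$ the tree obtained from this flow by Lemma~\ref{lem:round}
\Else
  \State $\tau\gets$ any spanning tree of $Q$
\EndIf
\State \Return the union of $\tau$ and the trees
  $T_A=\Call{SpanTree}{A,D}$ for $A\in\CP$
\end{algorithmic}
\end{algorithm}

The next lemma shows that the test can fail only if there are few crossing
edges.

\begin{lemma}[Routing to the centroid]\label{lem:route}
Let $D\ge\alpha k$. In every call with $|S|\ge2$, the test in
line~\ref{line:test} succeeds or $\nu(S)\le R$.
\end{lemma}

\begin{proof}
Put $\nu(v)=0$ for $v\notin S$. Let $z$ be a centroid of $T^*$ for the weights
$\nu$, so that each component $B$ of $T^*-z$ has $\nu(B)\le\nu(S)/2$. Such a
component is cut off by a single edge of $T^*$, whence
$b_F(B\cap S)\le b_G(B)\le k\le D/\alpha$. By Property~2,
\begin{equation}\label{eq:branch}
  \nu(B)\le2D\qquad\text{for each component $B$ of $T^*-z$.}
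\end{equation}
For every $v\in S$, take $\nu(v)$ copies of the path in $T^*$ from $v$ to $z$.
The paths through a given edge all start in the same component of $T^*-z$.
By~\eqref{eq:branch}, \emph{every edge of $G$ lies on at most $2D$ of these
$\nu(S)$ paths}.

If $z\notin S$, every path uses an edge of $\delta_G(S)$, so
$\nu(S)\le2D\,b_G(S)\le R$.

If $z$ lies in a part $A$ with $|A|\ge2$, then $\nu(A)=b_F(A)\le D$ paths
start in $A$. Each of the others uses an edge of
$\delta_G(A)\subseteq\delta_F(A)\cup\delta_G(S)$. So
$\nu(S)\le D+2D(D+b_G(S))\le R$.

In the remaining case $\{z\}$ is a part, and we show that the test succeeds.
Every other part $A$ has $b_F(A)=\nu(A)\le2D$, by Property~1 if $|A|\ge2$ and
by~\eqref{eq:branch} if $|A|=1$. Discard the paths that start at $z$, and the
at most $2D\,b_G(S)\le R$ paths that leave $S$. The others lie in $F$. Project
them to $Q$ and shortcut any cycles. At most $\nu(A)=d_Q(A)$ of the resulting
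paths start at a part $A\ne\{z\}$. A path that visits $A$ must leave it
through $\delta_F(A)$, so at most $2D\,b_F(A)\le4D^2$ paths visit $A$. This is
a $4D^2$-flow to $\{z\}$ with deficit at most $R$.
\end{proof}

\subsection{Approximation Guarantee}

\begin{theorem}\label{thm:square}
\textsc{SpanTree}$(V,D)$ runs in polynomial time. If $D\ge\alpha k$, the tree
it returns has congestion $O(D^2L^2)$.
\end{theorem}

\begin{proof}
By Property~1, a part $A$ of $S$ has $|A|\le|S|/2$, and if $|A|\ge2$ then
$b_G(A)\le b_G(S)+D$. Hence the calls with $|S|\ge2$ occupy at most $L$ levels
of the recursion, and all of them have $b_G(S)\le DL$ and $R=O(D^2L)$. The
sets on one level are disjoint, so the running time is polynomial.

Let $D\ge\alpha k$, and consider a call with $|S|\ge2$ that returns $T$. We
claim that each edge $e$ of $T$ lies on the routes of at most
\[
  \lambda=4D^2(1+\ln n)+R=O(D^2L)
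\]
crossing edges. If the test fails, there are at most $R$ crossing edges in
all, by Lemma~\ref{lem:route}. Otherwise the flow leads to some part $\{r\}$.
As this part is a single vertex, each component of $T-r$ is the union of the
parts in one component of $\tau-\{r\}$. By Lemma~\ref{lem:round}, it contains
endpoints of at most $\lambda$ crossing edges. One side of $T-e$ lies within
such a component, and the claim follows.

By~\eqref{eq:join}, $c(G[S],T)\le\max_{A\in\CP}c(G[A],T_A)+O(D^2L)$. Summing
over the at most $L$ levels gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the tree of Theorem~\ref{thm:dense}, and run \textsc{SpanTree}$(V,D)$
for $D=\alpha,2\alpha,\dots,m\alpha$. Return the tree of least congestion.
Since $1\le k\le m$, the value $D=\alpha k$ is tried, and it gives congestion
$O(k^2L^4)$. By~\eqref{eq:density}, the tree of Theorem~\ref{thm:dense} has
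congestion $O(n\sqrt{kL})$. Up to a constant factor, the approximation ratio
is therefore at most
\[
  \min\bigl\{kL^4,\;n\sqrt{L/k}\bigr\}
  \le(kL^4)^{1/3}\bigl(n\sqrt{L/k}\bigr)^{2/3}
  =n^{2/3}L^{5/3}. \qedhere
\]
\end{proof}

Theorem~\ref{thm:dense} is weaker by a factor of order $\sqrt L$ than the
bound $8\sqrt{mn}$ that is derived in~\cite{ACKT} from~\cite{CCI,HJKM}. Using
that bound in the last step improves the ratio to $O(n^{2/3}\log^{4/3}n)$.

\appendix
\section{Omitted Proof}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
The padding is standard; a similar one appears in~\cite{ACKT}. Let
$\alpha=O(L)$ be an integer bound on the ratio in
Theorem~\ref{thm:bisection} for graphs with at most $6n^3$ vertices. Assume
$\nu(S)\ge2\ell$, as otherwise no $\ell$-balanced set exists.

Give the edges of $F$ weight one. Attach $2n\nu(v)$ new leaves to each
$v\in S$ by \emph{heavy} edges of weight $\alpha m+1$. The graph now has
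$N=|S|+2n\nu(S)$ vertices. Add $N-4n\ell$ isolated vertices, for a total of
$2(N-2n\ell)\le6n^3$. A cut of the first $N$ vertices extends to a bisection
exactly when both of its sides have at most $N-2n\ell$ vertices, that is, when
both have at least $2n\ell$.

If no heavy edge is cut, the side that meets $S$ in $Z$ contains
$|Z|+2n\nu(Z)$ of the first $N$ vertices. Since $|Z|<2n$, this number is at
least $2n\ell$ exactly when $\nu(Z)\ge\ell$. So the bisections that cut no
heavy edge induce on $S$ precisely the $\ell$-balanced sets $Z$, and their
weight is $b_F(Z)\le m$.

Apply Theorem~\ref{thm:bisection}. If an $\ell$-balanced set exists, the
bisection returned has weight at most $\alpha m$. It then cuts no heavy edge
and yields the required set. If it cuts a heavy edge, report that no such set
exists.
\end{proof}

\end{document}
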